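\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{Def}{Definition}[section]
\newtheorem{Prop}[Def]{Proposition}
\newtheorem{Cor}[Def]{Corollary}
\newtheorem{Thm}[Def]{Theorem}

\newcommand{\G}{\mathcal{G}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\Hom}{\mathrm{Hom}}

\title{The Nakayama automorphism of the \\ $SU(3)$ almost Calabi-Yau algebras \\ via the simple current}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Evans and Pugh showed, graph by graph, that the Nakayama automorphism of the almost Calabi-Yau algebra $A$ of an $SU(3)$ $\mathcal{ADE}$ graph is a $\mathbb{Z}_3$ symmetry of the graph, and deduced a finite bimodule resolution of $A$. We give a short proof of both theorems which does not use the value of any Ocneanu cell. Up to a cube root of unity the Nakayama automorphism is the braiding with the simple current, and one entry of the modular invariant decides whether it is inner.
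\end{abstract}

\section{Introduction}

The modular invariants of $SU(3)$ at level $k$, classified by Gannon \cite{Ga}, are labelled by the $\mathcal{ADE}$ graphs \cite{DZ, Oc}. An Ocneanu cell system $W$ on such a graph $\G$ is a cubic potential, and so defines a quotient $A=A(\G,W)$ of the path algebra. These almost Calabi-Yau algebras play for $SU(3)$ the role which the preprojective algebras of Dynkin diagrams play for $SU(2)$.

Evans and Pugh \cite[Theorems 4.6 and 5.1]{EP} proved that $A^{\ast} \cong {}_1A_{\nu}$ as a bimodule, where $\nu$ is an explicit symmetry of $\G$ with $\nu^3=1$, and that there is an exact sequence of bimodules
$$0 \rightarrow {}_1A_{\nu^{-1}} \rightarrow A \otimes_R A \rightarrow A \otimes_R \widetilde{V} \otimes_R A \rightarrow A \otimes_R V \otimes_R A \rightarrow A \otimes_R A \rightarrow A \rightarrow 0.$$
Here $R$, $V$, $\widetilde{V}$ are spanned by the vertices, the edges and the reversed edges. Their argument follows that of Brenner, Butler and King \cite{BBK} for $SU(2)$. Its main step evaluates a certain constant for each graph in turn, using the explicit cells of \cite{EPcells}. For four exceptional graphs this takes a long appendix of path computations.

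We replace these computations by a single formula. The top degree part of $A$ is the image of the simple current $J$, and we show that the two braidings with $J$ act on edges as
\begin{equation} \label{eqn:idea}
e^{2\pi \mathrm{i}/3}\beta \qquad \textrm{and} \qquad e^{-2\pi \mathrm{i}/3}\beta,
\end{equation}
where $\beta$ is a Nakayama automorphism. The entry $Z_{J,\overline{J}}$ of the modular invariant counts intertwiners between the first braiding with $J$ and the second braiding with $\overline{J}=J^2$. By (\ref{eqn:idea}) these are intertwiners between $\beta$ and $\beta^2$, so $\beta$ is inner if $Z_{J,\overline{J}} \neq 0$. This settles every graph except $\mathcal{A}^{(h)}$ and certain triple covers of graphs already settled, and those take a paragraph each. The proof applies to every $\nu$-invariant cell system. In particular it covers the graph $\mathcal{E}_4^{(12)}$, which was left out in \cite{EP} and whose cells were later found by Edie-Michell and Marinelli \cite{EM}.

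Several ingredients are due to others. The description of $A$ as the image of a quantum symmetric algebra is due to Malkin, Ostrik and Vybornov \cite{MOV} for $SU(2)$ and to Cooper \cite{Co} for $SU(3)$. Etingof \cite[Section 5.5]{Et} observed that this construction gives Frobenius algebras for every $SU(n)$. The work closest in spirit to ours is that of Grant and Pugh \cite{GP}, who define a Nakayama morphism inside the Temperley-Lieb category and show that it has order two. What we believe to be new is the formula (\ref{eqn:idea}) and its link with the modular invariant.

Section \ref{sect:prelim} states the results which we quote. They concern cell systems and modular invariants, also form the background of \cite{EP}, and do not involve the algebra $A$. No result of \cite{EP} is assumed. In Section \ref{sect:frob} we write down a Frobenius form on $A$. In Section \ref{sect:nak} we prove (\ref{eqn:idea}) and determine the Nakayama automorphism (Theorem \ref{thm:nak}). Section \ref{sect:res} contains the resolution (Theorem \ref{thm:res}), with the Hilbert series as a corollary.

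\section{Preliminaries} \label{sect:prelim}

We fix a level $k \geq 1$ and put $h=k+3$, $q^x=e^{\pi \mathrm{i} x/h}$, $[m]=(q^m-q^{-m})/(q-q^{-1})$ and $\omega=q^{2h/3}=e^{2\pi \mathrm{i}/3}$.

\subsection{The category $SU(3)_k$}

Let $\mathcal{C}$ be the unitary modular tensor category of $SU(3)$ at level $k$, that is, the semisimple quotient of the category of $A_2$ webs \cite{Ku, We}. Its simple objects are the weights $(p,l)$ with $p,l \geq 0$ and $p+l \leq k$. It is graded by the triality $\tau(p,l)=p-l \bmod 3$, and its fusion ring is generated by $\rho=(1,0)$ and $\overline{\rho}=(0,1)$. The \emph{simple current} $J=(k,0)$ is invertible, with $J \otimes (p,l) \cong (k-p-l,p)$ and $J^2 \cong \overline{J}$.

We write $\varepsilon^+_{X,Y}: X \otimes Y \rightarrow Y \otimes X$ for the braiding, $\varepsilon^-_{X,Y}=(\varepsilon^+_{Y,X})^{-1}$ for the opposite braiding, and $\tr$ for the spherical trace. Let $U$ be $[2]$ times the projection of $\rho^2$ onto $\overline{\rho}$, and let $g=\varepsilon^+_{\rho,\rho}$. Then
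$$g^{\pm 1}=q^{\pm 2/3}-q^{\mp 1/3}U.$$
A closed loop has value $[3]$ and closing one strand of $U$ gives $[2]$. So closing one strand of $g^{\pm 1}$ gives $q^{\pm 8/3}$. We denote by $U_i$, $g_i$ these morphisms on strands $i$, $i+1$ of $\rho^p$.

The Jones-Wenzl projection $\pi_p \in \mathrm{End}(\rho^p)$ is the projection onto the common kernel of $U_1,\ldots,U_{p-1}$. Its image is the simple object $(p,0)$ if $p \leq k$, and is zero if $p>k$. Thus $J$ is the image of $\pi_k$. For $p \leq k$ we put $d_p=\tr(\pi_p)>0$, so that $d_1=[3]$ and $d_k=1$.

\subsection{Cell systems and module categories}

Let $\G$ be a finite strongly connected graph, whose adjacency matrix $\Delta$ satisfies $\Delta\phi=\Delta^T\phi=[3]\phi$ for a positive vector $\phi$. A path $x$ has source $s(x)$ and range $r(x)$, and paths are multiplied from left to right. They form an orthonormal basis of the path algebra $\C\G$, for an inner product which is linear in the first variable. We denote by $R$ and $V$ the spans of the vertices and of the edges, and by $V^p$ the span of the paths of length $p$.

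A \emph{cell system} \cite{Oc, EPcells} assigns a number $W_{abc}=W_{bca}$ to each closed path $abc$, subject to the following condition. Evaluate webs as operators on paths (whose edges may be traversed in either direction), using $W$ and $\overline{W}$ at trivalent vertices, with square roots of the $\phi_i$ as weights. Then Kuperberg's digon and square relations must hold.

This evaluation is a $\ast$-preserving tensor functor $F$ from $\mathcal{C}$ to finite dimensional Hilbert $R$-$R$ bimodules, in other words a module category; see \cite{EPplanar}, \cite{CE} or \cite[Sections 2 and 4]{EM}. It satisfies $F(\rho^p)=V^p$ and
\begin{equation} \label{eqn:U}
F(U)x=\sum_a \frac{\langle x,w_a \rangle}{\phi_{s(a)}\phi_{r(a)}} \, w_a, \qquad \textrm{where } w_a=\sum_{b,c}W_{abc} \, bc.
\end{equation}
If $T'$ is obtained from $T \in \mathrm{End}(\rho^{m+p})$ by closing the first $m$ strands to the left, then
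\begin{equation} \label{eqn:close}
\langle F(T')x,x' \rangle=\sum_{y} \frac{\phi_{s(y)}}{\phi_{r(y)}} \, \langle F(T)(yx),yx' \rangle \qquad (x,x' \in V^p),
\end{equation}
where $y$ runs over the paths of length $m$. The matrices $G_{\lambda}(i,j)=\dim iF(\lambda)j$ form a representation of the fusion ring, with $G_{\rho}=\Delta$ and $G_{\overline{\rho}}=\Delta^T$.

\subsection{Modular invariants and the $\mathcal{ADE}$ graphs}

For simple objects $\lambda$, $\mu$, let $Z_{\lambda,\mu}$ be the dimension of the space of bimodule maps $\theta: F(\lambda) \rightarrow F(\mu)$ such that
\begin{equation} \label{eqn:Z}
(\theta \otimes 1) \, F(\varepsilon^+_{X,\lambda})=F(\varepsilon^-_{X,\mu}) \, (1 \otimes \theta) \qquad \textrm{for all } X \in \mathcal{C}.
\end{equation}
This is the $\alpha$-induction matrix $\langle \alpha^+_{\lambda},\alpha^-_{\mu} \rangle$, in the form given by Ostrik \cite[Section 5]{Os}. We use the theorem of B\"ockenhauer, Evans and Kawahigashi \cite{BEK1}, \cite[Theorem 4.16]{BEK2} (see \cite{FRS, KH} for categorical proofs):
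\begin{quote}
\emph{$Z$ is a modular invariant with $Z_{\mathbf{1},\mathbf{1}}=1$, and the eigenvalues of $\Delta$ are the numbers $S_{\rho,\mu}/S_{\mathbf{1},\mu}$, with multiplicities $Z_{\mu,\mu}$.}
\end{quote}
Here $S$ is the modular $S$-matrix. The weights $\mu$ with $Z_{\mu,\mu} \neq 0$ are called the exponents. The numbers $S_{\rho,\mu}/S_{\mathbf{1},\mu}$ are distinct, since $\rho$, $\overline{\rho}$ generate the fusion ring, so $\G$ determines the exponents.

Gannon's list \cite{Ga} of the modular invariants is written out in \cite[Section 2]{EPghj}. It consists of the following matrices and their conjugates, which are marked by a star and obtained by replacing $\mu$ by $\overline{\mu}$.
\begin{itemize}
\item[(i)] $\mathcal{A}^{(h)}$: $Z_{\lambda,\mu}=\delta_{\lambda,\mu}$.
\item[(ii)] $\mathcal{D}^{(h)}$ for $3 \nmid h$: $Z_{\lambda,\mu}=1$ if $\mu=J^{k\tau(\lambda)}\lambda$, and $0$ otherwise.
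\item[(iii)] $\mathcal{E}^{(8)}$: $Z_{\lambda,\mu}=1$ if $\lambda$, $\mu$ lie in the same one of the blocks $\{(0,0),(2,2)\}$, $\{(3,0),(0,3)\}$, $\{(5,0),(1,2)\}$, $\{(0,5),(2,1)\}$, $\{(0,2),(3,2)\}$, $\{(2,0),(2,3)\}$, and $0$ otherwise.
\item[(iv)] $\mathcal{D}^{(h)}$ for $3 \mid h$, $\mathcal{E}^{(12)}$, $\mathcal{E}_{MS}^{(12)}$ and $\mathcal{E}^{(24)}$. These involve only weights of triality zero, and have vacuum block $|\chi_{\mathbf{1}}+\chi_J+\chi_{\overline{J}}+\cdots|^2$.
\end{itemize}

The $\mathcal{ADE}$ graphs are $\mathcal{A}^{(h)}$, $\mathcal{D}^{(h)}$, $\mathcal{A}^{(h)\ast}$, $\mathcal{D}^{(h)\ast}$, $\mathcal{E}^{(8)}$, $\mathcal{E}^{(8)\ast}$, $\mathcal{E}_l^{(12)}$ for $l=1,2,4,5$, and $\mathcal{E}^{(24)}$. Each has the exponents of the invariant which it labels, and the four graphs $\mathcal{E}_l^{(12)}$ label invariants of type (iv) \cite[Section 2]{EPghj}. We need the shape of only three families. The graph $\mathcal{A}^{(h)}$ is the fusion graph of $\rho$, and has no multiple edges. The graphs $\mathcal{D}^{(h)\ast}$ and $\mathcal{E}^{(8)}$ are the three-coloured covers of $\mathcal{A}^{(h)\ast}$ and $\mathcal{E}^{(8)\ast}$ respectively. The cover of a graph has vertices $(i,m)$ with $m \in \mathbb{Z}_3$, and an edge $(a,m)$ from $(s(a),m)$ to $(r(a),m+1)$ for each edge $a$ and each $m$.

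\begin{Def} \label{def:nu}
The symmetry $\nu$ of an $\mathcal{ADE}$ graph is the rotation $\lambda \mapsto J \otimes \lambda$ for $\mathcal{A}^{(h)}$, the shift of colour $m \mapsto m+k$ for $\mathcal{D}^{(h)\ast}$ and $\mathcal{E}^{(8)}$, and the identity for all other graphs. A cell system is $\nu$-invariant if $W_{\nu(a)\nu(b)\nu(c)}=W_{abc}$.
\end{Def}

This is the symmetry $\nu$ of \cite{EP}. It is non-trivial exactly for $\mathcal{A}^{(h)}$, for $\mathcal{D}^{(h)\ast}$ with $3 \nmid h$, and for $\mathcal{E}^{(8)}$.

\begin{Prop} \label{prop:list}
If $\G$ is an $\mathcal{ADE}$ graph with $\nu=\mathrm{id}$, then $Z_{J,\overline{J}}=1$ for every cell system on $\G$.
\end{Prop}

\noindent \emph{Proof}:
The invariant $\mathcal{A}^{(h)}$ has the exponent $\rho$. The invariants $\mathcal{D}^{(h)\ast}$, $3 \nmid h$, and $\mathcal{E}^{(8)}$ have the exponent $J$, of triality $k \not\equiv 0$. By (i)--(iv), each of the other invariants has $Z_{J,\overline{J}}=1$ and has only exponents of triality zero. (In (ii), note that $k^2 \equiv 1 \bmod 3$ and that $J$ fixes no weight.) The graph $\G$ labels an invariant of this second kind. Since $Z$ has the same exponents, it is also of the second kind.
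\hfill $\Box$

\medskip
The completeness of the list is needed only to allow arbitrary cell systems. If $(\G,W)$ is known to realise the invariant labelled by $\G$, which is the setting of \cite{EP}, one simply reads off the entry.

\section{A Frobenius form on $A(\G,W)$} \label{sect:frob}

The almost Calabi-Yau algebra is $A=A(\G,W)=\C\G/\langle w_a \rangle$, graded by path length. By (\ref{eqn:U}) the degree $p$ part of the ideal is $\sum_i \mathrm{Im}\,F(U_i)$. Its orthogonal complement in $V^p$ is $H_p=\mathrm{Im}\,F(\pi_p)$. Hence $A_p \cong H_p$, we have $A_p=0$ for $p>k$, and $A_k \cong H_k=F(J)$.

Since $G_JG_{\overline{J}}=1$, the non-negative integer matrix $P=G_J$ is the matrix of a permutation $\sigma$ of the vertices. So $H_k$ has an orthonormal basis of vectors $u_i \in iH_k\sigma(i)$, one for each vertex $i$. As $P$ commutes with $\Delta$, uniqueness of the Perron-Frobenius vector gives $\phi_{\sigma(i)}=\phi_i$. We put
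$$u=\sum_i u_i, \qquad f(x)=\sum_i \phi_i \langle x,u_i \rangle \quad (x \in \C\G).$$
The functional $f$ descends to $A$, and vanishes outside degree $k$.

\begin{Prop} \label{prop:frob}
For $p \leq k$ and $x,x' \in iH_pj$ we have
\begin{equation} \label{eqn:orth}
\sum_y f(yx)\overline{f(yx')}=\frac{\phi_i\phi_j}{d_p} \, \langle x,x' \rangle,
\end{equation}
where $y$ runs over the paths of length $k-p$. The form $(x,y) \mapsto f(xy)$ on $A$ is non-degenerate.
\end{Prop}

\noindent \emph{Proof}:
Since $\pi_k=(1 \otimes \pi_p)\pi_k(1 \otimes \pi_p)$, closing the first $k-p$ strands of $\pi_k$ gives an endomorphism of the simple object $(p,0)$. It has trace $d_k=1$, so it is $\pi_p/d_p$. Now apply (\ref{eqn:close}). Only paths $y$ from $\sigma^{-1}(j)$ to $i$ contribute. For these the weight is $\phi_j/\phi_i$, and $\langle F(\pi_k)(yx),yx' \rangle=\phi_j^{-2}f(yx)\overline{f(yx')}$. This gives (\ref{eqn:orth}).

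The space $\{ x \in A \,|\, f(Ax)=0 \}$ is graded. It is an $R$-$R$ bimodule, because $f(zj)=f(\sigma^{-1}(j)z)$. By (\ref{eqn:orth}) with $x'=x$ it meets each $iA_pj$ in zero, so it is zero.
\hfill $\Box$

\medskip
Thus $A$ is a Frobenius algebra, and the Nakayama automorphism $\beta$ of $f$ is defined by
$$f(xy)=f(y\beta(x)).$$
It preserves the grading and sends the vertex $i$ to $\sigma(i)$. It is therefore induced by an automorphism of $\C\G$, which we also call $\beta$. If $\eta \in R$ is invertible, then the form $x \mapsto f(x\eta)$ has Nakayama automorphism $x \mapsto \eta\beta(x)\eta^{-1}$. So we need only find $\beta$ up to conjugation by such an $\eta$.

\section{The Nakayama automorphism} \label{sect:nak}

\subsection{Braiding with the simple current}

The following is the precise form of (\ref{eqn:idea}).

\begin{Prop} \label{prop:braid}
For $x \in V^p$ we have $F(\varepsilon^{\pm}_{\rho^p,J})(xu)=\omega^{\pm p} \, u\beta(x)$.
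\end{Prop}

\noindent \emph{Proof}:
By the hexagon identity we may take $p=1$. We compare both sides with the morphism
$$\Psi=(\pi_k \otimes 1)(1 \otimes \pi_k): \; \rho \otimes J \rightarrow J \otimes \rho.$$
Let $a$ be an edge from $i$ to $j$. Then $F(\Psi)(au)$ lies in the span of the orthonormal vectors $u_ib$, where $b$ is an edge from $\sigma(i)$ to $\sigma(j)$. Summing over paths $y$ of length $k-1$, and using (\ref{eqn:orth}), its coefficients are
$$\langle au_j,u_ib \rangle=\sum_y \frac{f(ay)\overline{f(yb)}}{\phi_i\phi_j}=\sum_y \frac{f(y\beta(a))\overline{f(yb)}}{\phi_i\phi_j}=\frac{\langle \beta(a),b \rangle}{[3]}.$$
Hence $[3]F(\Psi)(au)=u\beta(a)$.

The object $\rho \otimes J$ is simple of dimension $[3]$, so $(\varepsilon^{\pm}_{\rho,J})^{-1}\Psi$ is a scalar, which we find from its trace. The inverse of $\varepsilon^{\pm}_{\rho,J}$ is the restriction of $B=g_1^{\mp 1} \cdots g_k^{\mp 1}$, and $B(\pi_k \otimes 1)=(1 \otimes \pi_k)B$ by naturality. Therefore
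$$\tr(B\Psi)=\tr\big(B(\pi_k \otimes 1)\big)=q^{\mp 8/3} \, \tr(g_1^{\mp 1} \cdots g_{k-1}^{\mp 1}\pi_k)=q^{\mp 8/3}q^{\mp 2(k-1)/3}=\omega^{\mp 1}.$$
Here we closed the last strand, and then used $g_i\pi_k=q^{2/3}\pi_k$. So $\varepsilon^{\pm}_{\rho,J}=\omega^{\pm 1}[3]\Psi$.
\hfill $\Box$

\subsection{Identification with the symmetry of the graph}

If $W$ is $\nu$-invariant then $\nu(w_a)=w_{\nu(a)}$, so $\nu$ acts on $A$. The dual $A^{\ast}$ is a bimodule with $(\varphi x)(y)=\varphi(xy)$ and $(x\varphi)(y)=\varphi(yx)$, and ${}_1A_{\nu}$ denotes $A$ with its right action twisted by $\nu$.

\begin{Thm} \label{thm:nak}
Let $W$ be a $\nu$-invariant cell system on an $SU(3)$ $\mathcal{ADE}$ graph $\G$. There is $u^{\ast} \in A^{\ast}$, vanishing outside degree $k$, such that $A^{\ast}=Au^{\ast}=u^{\ast}A$ and $u^{\ast}x=\nu(x)u^{\ast}$ for all $x \in A$. Hence $x \mapsto xu^{\ast}$ is a bimodule isomorphism ${}_1A_{\nu} \rightarrow A^{\ast}$. The permutation matrix of $\nu$ on the vertices is $P$.
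\end{Thm}

\noindent \emph{Proof}:
We need a non-degenerate form $u^{\ast}$, supported in degree $k$, with $u^{\ast}(xy)=u^{\ast}(y\nu(x))$. The last assertion then follows, since $0 \neq u^{\ast}(iu_i)=u^{\ast}(u_i\nu(i))$ forces $\nu(i)=\sigma(i)$.

\medskip
\noindent \emph{The graphs with $\nu=\mathrm{id}$}:
By Proposition \ref{prop:list} there is a non-zero bimodule map $\theta: F(J) \rightarrow F(J \otimes J)$ satisfying (\ref{eqn:Z}). Write $\theta(u)=uu\eta$, with $0 \neq \eta=\sum_i \eta_i i \in R$. Since $\theta(u_i) \in iF(J \otimes J)\sigma(i)$, the element $\eta$ is supported on fixed points of $\sigma$. In particular $\eta_{\sigma(j)}=\eta_j$ for all $j$.

Apply (\ref{eqn:Z}), with $X=\rho$, to $au$ for $a \in V$. Using Proposition \ref{prop:braid} once on the left and twice on the right, we get
$$\omega \; uu \, \eta\beta(a)=\omega^{-2} \; uu \, \beta^2(a)\eta.$$
The scalars agree because $\omega^3=1$. As $\beta(V)=V$, it follows that
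$$\eta b=\beta(b)\eta \qquad \textrm{for all } b \in V.$$
For an edge $b$ from $i$ to $j$ this reads $\eta_ib=\eta_j\beta(b)$. Since $\G$ is connected, no $\eta_i$ is zero. So $\sigma=\mathrm{id}$ and $\beta(x)=\eta x\eta^{-1}$, and we take $u^{\ast}(x)=f(x\eta^{-1})$.

\medskip
\noindent \emph{The graphs $\mathcal{D}^{(h)\ast}$, $3 \nmid h$, and $\mathcal{E}^{(8)}$}:
Here $\G$ is the three-coloured cover of $\G'=\mathcal{A}^{(h)\ast}$ or $\mathcal{E}^{(8)\ast}$, and $\nu$ generates the covering group. So $W$ is the lift of a function $W'$ on the triangles of $\G'$. A path on $\G$ is a path on $\G'$ together with an initial colour, so a web evaluated with $W$ gives three copies of the operator evaluated with $W'$. Hence $W'$ is a cell system. By the previous case $A'=A(\G',W')$ has a non-degenerate form $f'$, supported in degree $k$, with $f'(xy)=f'(yx)$.

The relations of $A$ are the lifts of those of $A'$. Thus $A$ consists of three copies $\{(x,m) \,|\, x \in A'\}$ of $A'$, where
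$$(x,m)(y,n)=\delta_{n,m+\deg x} \, (xy,m)$$
for homogeneous $x$, $y$. The form $u^{\ast}(x,m)=f'(x)$ is non-degenerate. If $\deg x+\deg y=k$, then
$$u^{\ast}\big((x,m)(y,n)\big)=\delta_{n,m+\deg x} \, f'(xy)=\delta_{m+k,n+\deg y} \, f'(yx)=u^{\ast}\big((y,n)(x,m+k)\big),$$
as required.

\medskip
\noindent \emph{The graphs $\mathcal{A}^{(h)}$}:
The $G_{\lambda}$ are the fusion matrices, because this holds for $\rho$ and $\overline{\rho}$. So $\sigma=\nu$ on vertices. As there are no multiple edges, $\gamma=\beta\nu^{-1}$ multiplies each path by a non-zero scalar.

Moreover $\gamma$ commutes with $F(T)$ for every $T \in \Hom(\rho^p,\rho^{p'})$. For $\nu$ this holds because $F(T)$ is built from $W$ and $\phi$. For $\beta$ it follows from Proposition \ref{prop:braid} and the naturality of the braiding, since $T=0$ unless $\omega^p=\omega^{p'}$.

Let $o$ be the vertex $(0,0)$. The space $oF(\mu)\lambda$ is zero for $\mu \neq \lambda$, and is a line $\C e_{\lambda}$ for $\mu=\lambda$. Decomposing $\rho^p$ into simple objects, we see that each path of length $p$ from $o$ to $\lambda$ has the form $F(\xi)e_{\lambda}$ with $\xi: \lambda \rightarrow \rho^p$ non-zero, and hence split injective. So any two paths $x$, $x'$ from $o$ to $\lambda$ satisfy $x'=F(T)x$ for some $T$, and $\gamma$ multiplies them by the same scalar $\eta_{\lambda}$. Comparing $x$ with $xa$ for an edge $a$ gives $\gamma(a)=\eta^{-1}a\eta$, where $\eta \in R$ has entries $\eta_{\lambda}$. Thus $\beta(x)=\eta^{-1}\nu(x)\eta$, and we take $u^{\ast}(x)=f(x\eta)$.
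\hfill $\Box$

\medskip
The first case used only that $Z_{J,\overline{J}} \neq 0$. So, in the setting of the theorem, $A$ is a symmetric algebra if and only if $Z_{J,\overline{J}} \neq 0$.

\section{The bimodule resolution of $A$} \label{sect:res}

We keep the hypotheses of Theorem \ref{thm:nak}. Let $\widetilde{V}$ be the $R$-$R$ bimodule spanned by the reversed edges $\widetilde{a}$, in degree one, and let $[m]$ after a module denote that its degrees are raised by $m$. Choose a homogeneous basis $x_j$ of $A$, with dual basis defined by $u^{\ast}(x_jx_l^{\ast})=\delta_{j,l}$, and put $\Omega=\sum_j x_j \otimes x_j^{\ast}$. Expanding in these bases gives, for $y \in A$,
\begin{equation} \label{eqn:casimir}
\sum_j x_jy \otimes x_j^{\ast}=\sum_j x_j \otimes yx_j^{\ast}, \qquad y\Omega=\Omega\nu(y).
\end{equation}
Indeed the coefficient of $x_l \otimes x_j^{\ast}$ is $u^{\ast}(x_jyx_l^{\ast})$ on both sides of the first identity, and is $u^{\ast}(yx_jx_l^{\ast})=u^{\ast}(x_jx_l^{\ast}\nu(y))$ in the second. From now on tensor products are over $R$. As in \cite{EP}, define
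\begin{align*}
\mu_0(x \otimes y) &= xy, \\
\mu_1(x \otimes a \otimes y) &= xa \otimes y-x \otimes ay, \\
\mu_2(x \otimes \widetilde{a} \otimes y) &= \textstyle\sum_{b,c} W_{abc} \, (xb \otimes c \otimes y+x \otimes b \otimes cy), \\
\mu_3(x \otimes y) &= \textstyle\sum_a (xa \otimes \widetilde{a} \otimes y-x \otimes \widetilde{a} \otimes ay), \\
\mu_4(x) &= x\Omega.
\end{align*}

\begin{Thm} \label{thm:res}
The sequence of graded $A$-$A$ bimodules
\begin{multline*}
0 \rightarrow {}_1A_{\nu^{-1}}[h] \stackrel{\mu_4}{\longrightarrow} A \otimes A[3] \stackrel{\mu_3}{\longrightarrow} A \otimes \widetilde{V} \otimes A[1] \\
\stackrel{\mu_2}{\longrightarrow} A \otimes V \otimes A \stackrel{\mu_1}{\longrightarrow} A \otimes A \stackrel{\mu_0}{\longrightarrow} A \rightarrow 0
\end{multline*}
is exact. In particular the fourth syzygy $\mathrm{Ker}(\mu_3)$ of $A$ is isomorphic to ${}_1A_{\nu^{-1}}$.
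\end{Thm}

The passage to a one-sided complex below is standard, see \cite{Br, EP}. The duality argument is that of Herschend and Iyama \cite{HI} for self-injective Jacobian algebras.

\medskip
\noindent \emph{Proof}:
By (\ref{eqn:casimir}), $\mu_4$ is a bimodule map and $\mu_3\mu_4=0$. The other composites vanish because $w_a=0$ in $A$ and $W_{abc}=W_{bca}$. So we have a complex $K$, whose terms are projective as right modules. Filtering $A$ by degree therefore filters $K=K \otimes_A A$ by finitely many subcomplexes, with quotients $(K \otimes_A R) \otimes_R A_p$. Hence it is enough to show that $K \otimes_A R$ is exact. This complex is
\begin{equation} \label{eqn:one}
0 \rightarrow R \stackrel{\partial_4}{\longrightarrow} A \stackrel{\partial_3}{\longrightarrow} A \otimes \widetilde{V} \stackrel{\partial_2}{\longrightarrow} A \otimes V \stackrel{\partial_1}{\longrightarrow} A \rightarrow R \rightarrow 0,
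\end{equation}
where $\partial_1(x \otimes a)=xa$, $\partial_2(x \otimes \widetilde{a})=\sum_{b,c}W_{abc} \, xb \otimes c$, $\partial_3(x)=\sum_a xa \otimes \widetilde{a}$ and $\partial_4(i)=u_i/u^{\ast}(u_i)$.

It is exact at the last three terms, because $A$ is generated by $V$ with relations $w_a$. For the same reason the sequence of right modules
$$\widetilde{V} \otimes A \rightarrow V \otimes A \rightarrow A,$$
with maps $\widetilde{a} \otimes y \mapsto \sum_{b,c}W_{abc} \, b \otimes cy$ and $b \otimes y \mapsto by$, is exact. The Frobenius algebra $A$ is self-injective, so this sequence stays exact under $\Hom_A(-,A)$. Identify $\Hom_A(V \otimes A,A)$ with $A \otimes \widetilde{V}$ by $\psi \mapsto \sum_b \psi(b) \otimes \widetilde{b}$, and similarly $\Hom_A(\widetilde{V} \otimes A,A)$ with $A \otimes V$. Since $W_{abc}=W_{bca}$, the transposed maps are $\partial_3$ and $\partial_2$. So (\ref{eqn:one}) is exact at $A \otimes \widetilde{V}$.

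Finally $\mathrm{Ker}(\partial_3)=\{ x \,|\, xV=0 \}$, which is $A_k$ by the non-degeneracy of $u^{\ast}$. The map $\partial_4$ is an isomorphism onto $A_k$.
\hfill $\Box$

\medskip
Replace the first term of (\ref{eqn:one}) by its image $A_k$, and count dimensions between each pair of vertices in each degree. This recovers \cite[Theorem 3.1]{EP}.

\begin{Cor}
The Hilbert series $H_A(t)=\sum_p (\dim iA_pj)_{i,j} \, t^p$ satisfies
$$H_A(t) \, (1-\Delta t+\Delta^Tt^2-t^3)=1-Pt^h,$$
where $P$ is the permutation matrix of $\nu$.
\end{Cor}

\begin{thebibliography}{99}

\bibitem{BEK1} J. B\"ockenhauer, D. E. Evans and Y. Kawahigashi, On $\alpha$-induction, chiral generators and modular invariants for subfactors, Comm. Math. Phys. \textbf{208} (1999), 429--487.

\bibitem{BEK2} J. B\"ockenhauer, D. E. Evans and Y. Kawahigashi, Chiral structure of modular invariants for subfactors, Comm. Math. Phys. \textbf{210} (2000), 733--784.

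\bibitem{BBK} S. Brenner, M. C. R. Butler and A. D. King, Periodic algebras which are almost Koszul, Algebr. Represent. Theory \textbf{5} (2002), 331--367.

\bibitem{Br} N. Broomhead, Dimer models and Calabi-Yau algebras, Mem. Amer. Math. Soc. \textbf{215} (2012), no. 1011.

\bibitem{Co} B. Cooper, Almost Koszul Duality and Rational Conformal Field Theory, PhD thesis, University of Bath, 2007.

\bibitem{CE} D. Copeland and C. Edie-Michell, Cell systems for $\overline{\mathrm{Rep}(U_q(\mathfrak{sl}_N))}$ module categories, arXiv:2301.13172.

\bibitem{DZ} P. Di Francesco and J.-B. Zuber, $SU(N)$ lattice integrable models associated with graphs, Nuclear Phys. B \textbf{338} (1990), 602--646.

\bibitem{EM} C. Edie-Michell and L. Marinelli, The construction of a $E_7$-like quantum subgroup of $SU(3)$, arXiv:2308.16849.

\bibitem{Et} P. Etingof, Koszul duality and the PBW theorem in symmetric tensor categories in positive characteristic, arXiv:1603.08133.

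\bibitem{EPcells} D. E. Evans and M. Pugh, Ocneanu cells and Boltzmann weights for the $SU(3)$ $\mathcal{ADE}$ graphs, M\"unster J. Math. \textbf{2} (2009), 95--142.

\bibitem{EPghj} D. E. Evans and M. Pugh, $SU(3)$-Goodman-de la Harpe-Jones subfactors and the realisation of $SU(3)$ modular invariants, Rev. Math. Phys. \textbf{21} (2009), 877--928.

\bibitem{EPplanar} D. E. Evans and M. Pugh, $A_2$-planar algebras II: Planar modules, arXiv:0906.4311.

\bibitem{EP} D. E. Evans and M. Pugh, The Nakayama automorphism of the almost Calabi-Yau algebras associated to $SU(3)$ modular invariants, Comm. Math. Phys. \textbf{312} (2012), 179--222; arXiv:1008.1003.

\bibitem{FRS} J. Fuchs, I. Runkel and C. Schweigert, TFT construction of RCFT correlators I: Partition functions, Nuclear Phys. B \textbf{646} (2002), 353--497.

\bibitem{Ga} T. Gannon, The classification of affine $SU(3)$ modular invariant partition functions, Comm. Math. Phys. \textbf{161} (1994), 233--263.

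\bibitem{GP} J. Grant and M. Pugh, Frobenius algebra objects in Temperley-Lieb categories at roots of unity, arXiv:2409.12920.

\bibitem{HI} M. Herschend and O. Iyama, Selfinjective quivers with potential and 2-representation-finite algebras, Compos. Math. \textbf{147} (2011), 1885--1920.

\bibitem{KH} A. King and L. Hardiman, Modular invariants and NIM-reps, arXiv:2603.20545.

\bibitem{Ku} G. Kuperberg, Spiders for rank 2 Lie algebras, Comm. Math. Phys. \textbf{180} (1996), 109--151.

\bibitem{MOV} A. Malkin, V. Ostrik and M. Vybornov, Quiver varieties and Lusztig's algebra, Adv. Math. \textbf{203} (2006), 514--536.

\bibitem{Oc} A. Ocneanu, The classification of subgroups of quantum $SU(N)$, in \emph{Quantum symmetries in theoretical physics and mathematics (Bariloche, 2000)}, Contemp. Math. \textbf{294}, Amer. Math. Soc., 2002, 133--159.

\bibitem{Os} V. Ostrik, Module categories, weak Hopf algebras and modular invariants, Transform. Groups \textbf{8} (2003), 177--206.

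\bibitem{We} H. Wenzl, Hecke algebras of type $A_n$ and subfactors, Invent. Math. \textbf{92} (1988), 349--383.

\end{thebibliography}

\end{document}
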